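\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\kb}{\overline{k}}

\begin{document}
\title{A short proof of finiteness for representations of the Nori fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yi has shown that a pointed smooth projective variety over a sub-$p$-adic field carries only finitely many essentially finite bundles of each rank. We give a simpler proof. We write down one open subgroup of the geometric fundamental group on which all representations of the given rank are trivial, and we pass from sub-$p$-adic fields to $p$-adic fields by a field embedding.
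\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 14F35, 14G20, 14L15.

\section{Introduction}
Let $X$ be a smooth projective geometrically connected variety over a field $k$, with a rational point $x$. Nori \cite{nori} attaches to $(X,x)$ a profinite group scheme $\pi_1^N(X,x)$, whose representations of rank $n$ correspond to the essentially finite bundles of rank $n$ on $X$.

In rank one these are the torsion line bundles, which are finite in number if $k$ is a number field. For curves over number fields, Gasbarri \cite{gasbarri} asked whether the same holds in every rank. He proved it for representations of the prime-to-$p$ quotient of $\pi_1^N(X,x)$ when $X$ has good reduction at a place above $p$, and for those coming from the fundamental group scheme of an arithmetic surface. Yi \cite{yi} settled the question by the following theorem, which we reprove here.

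\begin{thm}[Corollary \ref{main_cor}]\label{intro}
Let $(X,x)$ be a pointed smooth projective geometrically connected variety over a sub-$p$-adic field, and let $n>0$. The representations $\pi_1^N(X,x)\to\GL_n$ fall into finitely many isomorphism classes. Equivalently, so do the essentially finite bundles of rank $n$ on $X$.
\end{thm}

We keep Yi's idea of combining Jordan's theorem with the finiteness of torsion points of bounded degree, and the appeal to Mattuck's theorem over $p$-adic fields. The simplification comes from two changes.

First, we find a common kernel instead of counting bundles. Let $N$ be the intersection of the open subgroups of the geometric fundamental group whose index is at most Jordan's constant. Every representation of rank $n$ kills the commutators and the $m$-th powers in $N$, for one fixed $m$. So all of them factor through one finite quotient, and Maschke's theorem ends the proof. This removes the following steps of \cite{yi}: Jordan's theorem for group schemes, with the Chermak--Delgado theorem behind it; the descent of isomorphisms of bundles along field extensions; the pushforward from a cover; and both Krull--Schmidt arguments. In place of the Lefschetz reduction to curves we use the finiteness of the torsion in the N\'eron--Severi group, which for curves is zero.

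Second, every countable subfield of a sub-$p$-adic field embeds in a $p$-adic field, and the torsion of an abelian variety only involves a countable subfield. This replaces the spreading out, the specialization over a complete discrete valuation ring, and the induction on the transcendence degree in \cite{yi}.

Jordan's theorem was applied to essentially finite bundles before \cite{yi}, to prove that they are not dense in moduli; see \cite{weissmann} and \cite{ort}. In particular, the use of one cover dominating all covers of degree bounded in terms of Jordan's constant appears in Wei\ss mann's paper \cite{weissmann}. Our field embedding is an easy variant of the transcendence basis argument of Lech \cite{lech} and Cassels \cite{cassels}.

The proof of Theorem \ref{intro} is contained in Section 2. In Section 3 we note that the common kernel argument also gives Yi's prime-to-$p$ finiteness results in characteristic $p$.

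\subsection*{Notation and Convention}
\begin{enumerate}
\item A $p$-adic field is a finite extension of $\mathbb{Q}_p$. A sub-$p$-adic field is a subfield of a finitely generated extension of $\mathbb{Q}_p$.
\item We fix separable and algebraic closures $k^s\subset\kb$ and put $\Gamma=\Gal(k^s/k)$. The degree of a $k^s$-point of a $k$-variety is the degree of its field of definition over $k$, that is, the size of its $\Gamma$-orbit.
\item Throughout, $(X,x)$ is a smooth projective geometrically connected $k$-variety with $x\in X(k)$. Representations of $k$-group schemes are defined over $k$, and isomorphism means conjugacy under $\GL_n(k)$.
\item A character of a profinite group is a homomorphism to $(k^s)^\times$ with open kernel. If $\Gamma$ acts on the group, it acts on characters by $(\sigma\chi)(g)=\sigma(\chi(\sigma^{-1}g))$.
\end{enumerate}

\section{The main argument}
In this section $k$ has characteristic $0$. Put $\Pi=\pi_1^{et}(X_{\kb},x_{\kb})$. The point $x$ gives a decomposition $\pi_1^{et}(X,x_{\kb})=\Pi\rtimes\Gamma$, and $\pi_1^N(X,x)$ is the profinite \'etale group scheme whose group of $\kb$-points is $\Pi$ with this action of $\Gamma$. See \cite{nori} and Chapter 6 of \cite{szamuely} for background. A representation $\pi_1^N(X,x)\to\GL_n$ is therefore the same as a homomorphism $\rho:\Pi\to\GL_n(\kb)$ with open kernel such that
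\begin{equation}\label{equivariant}
\rho(\sigma g)=\sigma(\rho(g))\qquad(\sigma\in\Gamma,\ g\in\Pi).
\end{equation}
We use four classical facts.
\begin{enumerate}
\item[(a)] There is an integer $J(n)$ such that every finite subgroup of $\GL_n(\kb)$ has an abelian subgroup of index at most $J(n)$ (Jordan \cite{jordan}).
\item[(b)] The group $\Pi$ is topologically finitely generated (\cite{sga1}, X.2.9). Hence so are its open subgroups, and there are finitely many of them of each index.
\item[(c)] Let $(Y,y)$ be a pointed smooth projective geometrically connected $k$-variety. The Kummer sequence identifies the group of characters of $\pi_1^{et}(Y_{\kb},y_{\kb})$ with $\Pic(Y_{\kb})_{tor}$, compatibly with $\Gamma$ (\cite{milne}, III, \S4). Moreover $\Pic^0_Y$ is an abelian variety over $k$ (\cite{fga}, \S3), and the N\'eron--Severi group $\Pic(Y_{\kb})/\Pic^0_Y(\kb)$ is finitely generated (\cite{sga6}, XIII.5.1).
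\item[(d)] A $p$-adic field $K$ has finitely many extensions of each degree in $\overline{K}$ (\cite{lang}, II, \S5, Proposition 14). For an abelian variety $A$ over $K$, the group $A(K)_{tor}$ is finite (Mattuck \cite{mattuck}).
\end{enumerate}

\begin{lem}\label{embedding}
Every countable subfield $k_0$ of a sub-$p$-adic field embeds in a $p$-adic field.
\end{lem}
\begin{proof}
Say $k_0\subset\mathbb{Q}_p(u_1,\dots,u_r)$. Each element of $k_0$ is a rational expression in the $u_i$ with finitely many coefficients from $\mathbb{Q}_p$. So $k_0\subset F(u_1,\dots,u_r)$ for some countable subfield $F\subset\mathbb{Q}_p$. The field $F(u_1,\dots,u_r)$ is finite over a purely transcendental extension $F(t_1,\dots,t_d)$. Being uncountable, $\mathbb{Q}_p$ has infinite transcendence degree over $F$. Thus $F(t_1,\dots,t_d)$ embeds in $\mathbb{Q}_p$, and $F(u_1,\dots,u_r)$ embeds in a finite extension of $\mathbb{Q}_p$.
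\end{proof}

\begin{lem}\label{torsion}
An abelian variety $A$ over a sub-$p$-adic field $k$ has finitely many torsion points of degree at most $n$.
\end{lem}
\begin{proof}
Choose a finitely generated subfield of $k$ over which $A$ is defined, and let $k_0$ be its algebraic closure in $k$. Then $k_0$ is countable, and $A$ comes from an abelian variety $A_0$ over $k_0$. The torsion points of $A(\kb)$ lie in $A_0(\overline{k_0})$. They have the same degree over $k_0$ as over $k$, because $k\cap\overline{k_0}=k_0$ makes the restriction $\Gamma\to\Gal(\overline{k_0}/k_0)$ surjective.

Embed $k_0$ in a $p$-adic field $K$ by Lemma \ref{embedding}, and extend this to $\overline{k_0}\hookrightarrow\overline{K}$. The torsion points of degree at most $n$ then inject into $A_0(L)_{tor}$, where $L$ is the compositum of all extensions of $K$ of degree at most $n$. By (d), $L$ is a $p$-adic field and $A_0(L)_{tor}$ is finite.
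\end{proof}

\begin{thm}\label{main_thm}
Let $k$ have characteristic $0$ and let $n>0$. Assume that each abelian variety over $k$ has finitely many torsion points of degree at most $n$. Then all representations $\pi_1^N(X,x)\to\GL_n$ factor through one finite quotient of $\pi_1^N(X,x)$, and they fall into finitely many isomorphism classes.
\end{thm}
\begin{proof}
Let $N$ be the intersection of all open subgroups of $\Pi$ of index at most $J(n)$. It is normal and $\Gamma$-stable, and it is open by (b). The open subgroup $N\rtimes\Gamma$ of $\Pi\rtimes\Gamma$ defines a pointed geometrically connected finite \'etale cover $(Y,y)\to(X,x)$, with $\pi_1^{et}(Y_{\kb},y_{\kb})=N$ as a group with $\Gamma$-action.

Choose $m_1>0$ killing the torsion of the N\'eron--Severi group of $Y_{\kb}$, and $m_2>0$ killing the torsion points of $\Pic^0_Y$ of degree at most $n$. Put $m=m_1m_2$, and let $M$ be the closed subgroup of $N$ generated by the commutators and the $m$-th powers of elements of $N$. It is normal in $\Pi$ and $\Gamma$-stable. It is also open, since $N/M$ is abelian, killed by $m$, and topologically finitely generated.

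We claim that every $\rho$ as in \eqref{equivariant} is trivial on $M$. By (a), the finite group $\rho(\Pi)$ has an abelian subgroup of index at most $J(n)$, and the preimage of this subgroup contains $N$. So $\rho(N)$ is finite abelian, and $\rho|_N$ is a direct sum of $n$ characters. Let $\chi$ be one of them, with eigenvector $v\in\kb^{\,n}$. For $\sigma\in\Gamma$ and $g\in N$, \eqref{equivariant} gives
\[
\rho(g)\,\sigma(v)=\sigma\bigl(\rho(\sigma^{-1}g)\,v\bigr)=(\sigma\chi)(g)\,\sigma(v).
\]
Thus $\sigma\chi$ also occurs in $\rho|_N$, and the $\Gamma$-orbit of $\chi$ has at most $n$ elements. By (c), $\chi^{m_1}$ corresponds to a torsion point of $\Pic^0_Y$ of degree at most $n$. Hence $\chi^m=1$, so $\chi$ is trivial on $M$. This proves the claim.

All representations of rank $n$ therefore factor through the finite \'etale $k$-group scheme $\mathcal{G}$ with $\mathcal{G}(\kb)=\Pi/M$. Representations of $\mathcal{G}$ are modules over the finite dimensional $k$-algebra $R$ dual to $\mathcal{O}(\mathcal{G})$. By Maschke's theorem $R\otimes_k\kb=\kb[\Pi/M]$ has no nonzero nilpotent ideal, so $R$ has none and is semisimple. It has finitely many simple modules up to isomorphism, and hence finitely many modules of dimension $n$.
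\end{proof}

\begin{cor}\label{main_cor}
If $k$ is sub-$p$-adic, then for each $n>0$ the representations $\pi_1^N(X,x)\to\GL_n$, and the essentially finite bundles of rank $n$ on $X$, fall into finitely many isomorphism classes.
\end{cor}
\begin{proof}
Combine Lemma \ref{torsion} with Theorem \ref{main_thm}. The statement on bundles follows by Nori's correspondence.
\end{proof}

\section{Characteristic $p>0$ analogues}
Now let $k$ have characteristic $p>0$, and write $\pi_1^N(X,x)^{p'}$ for the maximal prime-to-$p$ quotient. We recover the finiteness assertions of Proposition 3.3 and Corollary 3.4 of \cite{yi}. Since no isomorphism has to be descended, finite ground fields need no separate treatment.

\begin{prop}\label{prop_p}
Assume that each abelian variety over $k$ has finitely many torsion points of order prime to $p$ and degree at most $n$. Then the conclusions of Theorem \ref{main_thm} hold for $\pi_1^N(X,x)^{p'}$.
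\end{prop}
\begin{proof}
Finite group schemes of order prime to $p$ are \'etale. So representations of $\pi_1^N(X,x)^{p'}$ are described by \eqref{equivariant}, with $k^s$ in place of $\kb$ and with $\Pi$ the maximal prime-to-$p$ quotient of $\pi_1^{et}(X_{k^s},x_{k^s})$. Fact (a) holds for finite groups of order prime to $p$ \cite{brauerfeit}, and (b) is unchanged. Define $N$ as before, and define $Y$ using the preimage of $N$ in $\pi_1^{et}(X_{k^s},x_{k^s})$. Characters of $N$ have order prime to $p$, so the Kummer sequence embeds them $\Gamma$-equivariantly in $\Pic(Y_{k^s})$. The rest of (c) holds with $(\Pic^0_Y)_{red}$ in place of $\Pic^0_Y$, by the same references. Finally, finite abelian subgroups of $\GL_n(k^s)$ of order prime to $p$ are diagonalizable, and Maschke's theorem applies to every finite quotient of $\Pi$. The proof of Theorem \ref{main_thm} now applies, with $m_2$ chosen to kill the torsion points in the hypothesis.
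\end{proof}

\begin{cor}
If $k$ is finitely generated over $\mathbb{F}_p$, then for each $n>0$ the representations $\pi_1^N(X,x)^{p'}\to\GL_n$ fall into finitely many isomorphism classes.
\end{cor}
\begin{proof}
Extend a given abelian variety over $k$ to an abelian scheme $\mathcal{A}$ over a normal $\mathbb{F}_p$-variety $S$ with function field $k$, and fix a closed point $s\in S$. A point of degree at most $n$ and of order $r$ prime to $p$ lies on a connected component $Z$ of the finite \'etale $S$-scheme $\mathcal{A}[r]$. As $S$ is normal, $Z$ is irreducible, so its degree over $S$ is at most $n$. As $Z$ is connected, all its geometric points have order $r$. Thus $\mathcal{A}_s$ has a point of order $r$ over the degree $n!$ extension of the finite residue field of $s$. This bounds $r$, and Proposition \ref{prop_p} applies.
\end{proof}

\end{document}
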